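# A short proof of the web basis theorem for cross products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart and Elduque gave a presentation and a graphical basis for the invariant tensors of a cross product in dimensions 3 and 7. Their proof quotes the first fundamental theorems for $SO_3$ and $G_2$, and Kuperberg's enumeration of $G_2$ webs. We give a short proof that assumes none of these results. The main observation is that a reduced $G_2$ web consists of nested arches joined by rungs. Doubling the rungs gives a noncrossing matching, which together with the endpoints of the arches determines the web.

## 1. The theorem

Let $F$ be a field of characteristic $0$. Let $V$ be a finite-dimensional $F$-vector space with a nondegenerate symmetric bilinear form $b$ and a nonzero bilinear product satisfying
$$x\times x=0,\qquad b(x\times y,x)=0,\qquad b(x\times y,x\times y)=b(x,x)b(y,y)-b(x,y)^2 .$$
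Then $d=\dim V$ is $3$ or $7$. The group $G=\operatorname{Aut}(V,\times)$ preserves $b$, and is $SO(V,b)$ or of type $G_2$ respectively.

A *tangle* (a "3-tangle" in [BE]) is a finite graph with numbered univalent vertices, called *legs*. Its other vertices are trivalent, and each carries a cyclic order of its half-edges. Loops, multiple edges and vertex-free circles are allowed. From now on, "vertex" means trivalent vertex.

Placing $b(x\times y,z)$ at each vertex and contracting along the edges with $b$ turns a tangle with $n$ legs into an element of
$$I_n=\operatorname{Hom}_G(V^{\otimes n},F).$$
Write $(ij)$ for an edge from $i$ to $j$. Write $[12|34]$ for the two-vertex tree with value $b(x_1\times x_2,x_3\times x_4)$. Let $T_n$ be the span of the tangles with $n$ legs, modulo the three local relations of [BE]:

* **(R1)** A circle is the scalar $d$.
* **(R2)** Reversing the cyclic order at a vertex changes the sign.
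* **(R3)**
$$\begin{aligned}[12|34]+[23|41]&=2(13)(24)-(12)(34)-(14)(23)&&\text{if } d=7,\\ [12|34]&=(13)(24)-(14)(23)&&\text{if } d=3.\end{aligned}$$

The first two relations clearly hold in $V$. For the third, polarizing the axioms shows that
$$b(x\times y,z\times t)-b(x,z)b(y,t)+b(x,t)b(y,z)$$
is alternating. It therefore changes sign under a cyclic shift, and it vanishes if $d=3$. So evaluation defines a linear map $\rho:T_n\to I_n$.

A *web* is a tangle drawn without crossings in the upper half-plane, with its legs in order on the horizontal axis and all cyclic orders counterclockwise. The set $B_n$ of *basic* tangles is defined as follows.

* If $d=7$, it consists of the *reduced* webs, those with no circle and no cycle of length at most $5$.
* If $d=3$, it consists of one planar forest for each noncrossing partition of the legs into blocks of size at least $2$, with one tree on each block. Any choice of trees is allowed. The "normalized" tangles of [BE] are one choice.

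The morphism space $\operatorname{Mor}([n],[m])$ of the tangle category is $T_{n+m}$, with the legs renamed $1,\dots,n,m',\dots,1'$. Composition is gluing. The form $b$ identifies $I_{n+m}$ with $\operatorname{Hom}_G(V^{\otimes n},V^{\otimes m})$. Since gluing corresponds to contraction, $\rho$ is a functor.

**Theorem** ([BE, Theorem 1.1]). *For all $n,m\ge0$:*

*(a) The basic tangles form a basis of $\operatorname{Mor}([n],[m])$.*

*(b) The map $\rho:\operatorname{Mor}([n],[m])\to\operatorname{Hom}_G(V^{\otimes n},V^{\otimes m})$ is an isomorphism.*

*(c) The basic tangles $[n]\to[n]$ give a basis of the algebra $\operatorname{End}_G(V^{\otimes n})\cong\operatorname{Mor}([n],[n])$.*

We prove three statements for every $n$.

* **A.** $B_n$ spans $T_n$ (§3).
* **B.** $\rho:T_n\to I_n$ is onto (§4).
* **C.** $|B_n|\le\dim I_n$ (§§5–6).

Together they give
$$\dim I_n\le\dim T_n\le|B_n|\le\dim I_n .$$
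So $B_n$ is a basis and $\rho$ is bijective. This proves (a) and (b), and (c) is the case $m=n$.

## 2. Earlier proofs, and what is new

The hard part is the count for $d=7$. Benkart and Elduque quote it from Kuperberg [K] and Westbury [W].

Kuperberg's proof develops a theory of minimal cut paths and clasped web spaces, using a second kind of edge. The simplest proof I know is Westbury's bijection between reduced webs and lattice walks. It also uses minimal cut paths and the second kind of edge. It classifies seven triangular pieces and fills in sixteen diamonds, and the uniqueness of each filling is checked with [K, Lemma 6.5].

Sikora and Westbury [SW] obtain a basis of the planar skein space by confluence, but this does not identify that space with the invariants. Recent papers [BW, SS] still cite [K] for that identification.

The theorem is not new. The following parts of the proof are new, as far as I know.

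1. **The count.** Lemmas 2–4 give a direct injection from reduced webs to walks. They replace the theory of cut paths, the clasps, the second kind of edge and the diamonds. This is the main simplification.
2. **Surjectivity.** We average over three spheres. Benkart and Elduque quote the first fundamental theorems of Schwarz [Sw] and Weyl. One could also use Schrijver's general averaging theorem [Sj], which rests on the Stone–Weierstrass theorem and the first fundamental theorem for $GL_n$. Our argument needs neither.
3. **Spanning.** The square and pentagon formulas, which take several pages in [BE], are never computed. Lemma 1 replaces them.

Some ideas are borrowed. Flipping edges modulo smaller tangles, and the spanning argument for $d=3$, appear in [BE]. The walks in §5 are those of [W]. Finding a cap, Y or H by Euler's formula is a standard device from Kuperberg's work on webs. Nested arcs were used for $\mathfrak{sl}_3$ webs by Tymoczko [T].

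The outside inputs are textbook facts, stated where they are used: basic properties of quaternions, octonions and their automorphism groups, Wick's formula, and Weyl's character formula.

## 3. Spanning

Relation (R3) expresses the crossing $(13)(24)$ through pictures without crossings. Hence webs span $T_n$. We remove circles by (R1) whenever they appear. A tangle with a loop is zero, because reversing the cyclic order at the loop's vertex gives the same tangle.

A *flip* replaces $[12|34]$ by $[23|41]$ at an edge joining two distinct vertices. If the half-edges $2$ and $3$ lie on a cycle through that edge, the flip shortens the cycle. On trees, a flip is the associativity move. So flips connect any two planar trees with the same legs in the same order.

**Proof of A for $d=3$.** Subtracting from (R3) its rotation gives
$$[12|34]-[23|41]=(12)(34)-(14)(23).$$
Thus a flip leaves a web unchanged modulo webs with fewer vertices.

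If a web has a cycle, take an innermost one. It bounds a face, and flips shrink it to a loop. If the web has no cycle, flips turn it into a member of $B_n$. Induction on the number of vertices finishes the proof. ∎

**Lemma 1.** *If $d=7$ and $k\le5$, then planar forests span $T_k$.*

*Proof.* Work up to sign and modulo tangles with fewer vertices, allowing crossings. By (R2) and (R3), we may reorder the half-edges at any vertex and make any flip. So every cycle can be shrunk to a loop, and any two trees with the same legs are interchangeable. By induction on the number of vertices, $T_k$ is spanned by any family containing one forest for each partition of the legs into blocks of size at least $2$.

If there is at most one block, choose a planar forest. Otherwise, since $k\le5$, there are two blocks and one is a pair. Draw this pair as a chord. One side of the chord contains at most one of the remaining legs. The forest can therefore be chosen with at most one crossing, which is between its two trees. Resolving that crossing by (R3) gives planar forests. ∎

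**Proof of A for $d=7$.** Suppose a web has a cycle of length $\ell$, with $1\le\ell\le5$. Slightly enlarge the disc bounded by the cycle. The part of the web in this disc has at least $\ell$ vertices and has $k\le\ell$ legs.

By Lemma 1, we may replace that part by a combination of planar forests. Each has at most $\max(k-2,0)<\ell$ vertices. Induct on the number of vertices. ∎

## 4. Surjectivity

We first reduce to the Euclidean cross product on $\mathbb R^d$. The space $F\oplus V$, with $xy=-b(x,y)+x\times y$, is a quaternion or octonion algebra. Over an algebraically closed field there is just one of each, up to isomorphism [SV, Ch. 1]. So over $\overline F$, our cross product becomes the standard Euclidean one, which is defined over $\mathbb Q$.

The group $G$ is connected [SV, Ch. 2], so its $F$-points are Zariski dense [Bo, 18.3]. Thus $I_n$ is the space of invariants of an algebraic group, and its formation commutes with field extension. The same is true of $T_n$ and $\rho$. Surjectivity therefore passes from $\mathbb R$ to $\mathbb Q$, then to $\overline F$, then to $F$.

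**Proof of B.** Let $V=\mathbb R^7$. A *basic triple* consists of unit vectors $x,y,z$ with $y\perp x$ and $z\perp x,\,y,\,x\times y$. By Cayley–Dickson doubling, $G$ is transitive on basic triples, and each triple gives an orthonormal basis [Ba, §4.1]
$$(e_1,\dots,e_7)=\bigl(x,\ y,\ x\times y,\ z,\ x\times z,\ y\times z,\ (x\times y)\times z\bigr).$$
For $f\in I_n$, expand
$$f(v_1,\dots,v_n)=\sum_{i_1,\dots,i_n}f(e_{i_1},\dots,e_{i_n})\prod_{j=1}^n b(v_j,e_{i_j}).\tag{1}$$
By transitivity, the coefficients $f(e_{i_1},\dots,e_{i_n})$ do not depend on the triple. So the right side is a fixed linear combination of tangles, with extra legs that carry $x$, $y$ or $z$. We remove the extra legs by averaging.

Let $z$ be uniform on the unit sphere of a subspace $W$, and let $P$ be the orthogonal projection onto $W$. Then
$$\mathbb E\prod_{j=1}^s b(u_j,z)=c\sum_{\pi}\ \prod_{\{j,k\}\in\pi}b(u_j,Pu_k).$$
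Here $\pi$ runs over the perfect matchings of $\{1,\dots,s\}$, and $c$ depends only on $s$ and $\dim W$. This is Wick's formula for a standard Gaussian vector in $W$, whose length and direction are independent. In pictures, averaging joins the $z$-legs in pairs and inserts $P$ on each new edge.

Fix $x,y$ and take $W=\{x,y,x\times y\}^\perp$. Then
$$b(u,Pu')=b(u,u')-\sum_{e\in\{x,\,y,\,x\times y\}}b(u,e)\,b(u',e)$$
is itself a combination of tangles with extra legs $x$ and $y$. So averaging (1) over $z$ expresses $f$ by tangles whose extra legs carry only $x$ and $y$.

In the same way, average over unit vectors $y\in x^\perp$, and then over unit vectors $x$. No extra legs remain, so $f\in\rho(T_n)$.

For $d=3$, use the basis $(x,y,x\times y)$ and omit $z$. ∎

## 5. The dimension of $I_n$

We may compute dimensions over $\overline F$.

**The case $d=3$.** By the Clebsch–Gordan rule, $\dim I_n$ counts the $n$-step walks from $0$ to $0$ on the nonnegative integers, with steps $2,0,-2$ and with the step $0$ forbidden at $0$.

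Given a noncrossing partition without singletons, step by $2$ at the first element of each block, by $-2$ at the last, and by $0$ at the others. This is such a walk. It determines the partition, since every element that does not open a block belongs to the most recently opened block that is still unfinished. This proves C for $d=3$.

**The case $d=7$.** In fundamental weight coordinates $(a,c)$, the weights of $V$ are $0$, $\pm(1,0)$, $\pm(-1,1)$ and $\pm(2,-1)$. Weyl's character formula gives Brauer's rule [H, §24]
$$\chi_\lambda\cdot\operatorname{ch}V=\sum_\mu\chi_{\lambda+\mu},$$
summed over these seven weights.

For dominant $\lambda$, a term with a coordinate $-1$ vanishes. The only other nondominant term occurs when $\lambda=(0,c)$. It is $\chi_{(-2,c+1)}=-\chi_\lambda$, and it cancels the term $\mu=0$. Putting $h=a+2c$, we obtain:

> **(W)** $\dim I_n$ is the number of $n$-step walks $(h_i,a_i)$ from $(0,0)$ to $(0,0)$ in the region $0\le a\le h$, with steps $(1,\pm1)$, $(-1,\pm1)$, $(0,\pm2)$ and $(0,0)$. The step $(0,0)$ is forbidden when $a=0$.

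It remains to encode each reduced web by such a walk.

## 6. Arches and rungs

An *arch* in a web is a path joining two legs. Together with the axis it encloses a region, so it has an inner side and an outer side.

A *ladder* is a web without circles, together with a family of disjoint arches passing through all its vertices, such that every remaining edge runs

* from the inner side of an arch,
* to the outer side of an arch or to a leg.

These remaining edges are the *rungs*. The end of a rung on an inner side is its *head*, and an end on an outer side is a *foot*. Every vertex is a head or a foot.

The *depth* of an arch is the number of arches enclosing it, and its *parent* is the innermost of these. Rungs do not cross arches. So a rung with its foot on an arch has its head on the parent of that arch.

The *word* of a ladder has one letter for each leg. The letter is $\mathsf L$ or $\mathsf R$ for the left or right end of an arch, and $\bullet$ for the end of a rung.

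Now split every rung lengthwise into two *sides*. At each vertex, cut the arch and join each cut end to the nearer side of the rung. The result is a family of disjoint curves, called *strands*. A leg marked $\bullet$ carries two strand ends, and every other leg carries one. Here is a ladder with word $\mathsf{LL}{\bullet}\mathsf{RR}$, with its rungs dotted, and its strands.

```
+--------+--------------+        +-------+ +-------------+
|        :              |        |       | |             |
|     +--+--+-----+     |        |     +-+ +-+ +---+     |
|     |     :     |     |        |     |     | |   |     |
1     2     3     4     5        1     2      3    4     5
```

**Lemma 2.** *In a reduced ladder:*

*(i) No edge of an arch has feet at both ends.*

*(ii) Each strand rises from the axis through arches of strictly decreasing depth to a single highest edge, and then descends to the axis.*

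*(iii) The two sides of a rung lie on different strands.*

*Proof.* Take two feet on an arch with no foot between them. Their rungs, the arch and its parent bound a quadrilateral. Apart from the corners, there is no head on its upper side, because that rung could end only on the lower side. Suppose there are $p$ heads on the lower side and $q$ feet on the upper side. The quadrilateral is a cycle of length $4+p+q$, so
$$p+q\ge2.\tag{2}$$

(i) Take an offending edge on an arch of least depth. Then $p=0$, so $q\ge2$. The parent therefore has an offending edge, a contradiction.

(ii) A strand that comes down a rung to a foot continues along an edge whose other end, by (i), is a head or a leg. So it keeps descending until it reaches the axis. This holds in both directions of travel, which proves (ii).

(iii) Suppose one strand contains both sides of a rung. Choose such a rung with its head on an arch of least depth. The strand contains both edges of the arch at that head. These edges have the same depth, so by (ii) neither is the highest edge of the strand. Hence both lead to feet.

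For these two feet $p=1$, so $q=1$ by (2) and (i). From each of the two edges, the strand runs up the side of the quadrilateral and along its top to this one foot. It therefore contains both sides of the rung ending there. This contradicts the choice of least depth. ∎

**Lemma 3.** *Every reduced web can be made into a ladder.*

*Proof.* Consider a connected reduced web with $k$ legs and $v$ vertices as a plane graph, ignoring the axis. By Euler's formula it has $f=(v-k)/2+1$ bounded faces. There are $3v$ corners at the vertices, and each bounded face has at least six. Hence
$$\#\{\text{corners of the unbounded face}\}\le3v-6f=3k-6.\tag{3}$$
In particular $k\ge2$.

Now let $w$ be a nonempty reduced web. Every component has legs, so by planarity some component has consecutive legs, say $k$ of them. Since $3k-6<3(k-1)$, one of the $k-1$ boundary paths between neighbouring legs has at most two vertices.

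So $w$ is obtained from a smaller reduced web $w'$ by attaching one of three pieces along the axis:

* a *cap*, which is an edge joining two new adjacent legs;
* a *Y*, which forks one leg into two;
* an *H*, which prolongs two adjacent legs and joins them by a crossbar.

By induction on the number of edges, $w'$ is a ladder. Extend its ladder structure by the following rules and their mirror images.

| Piece | Letters in $w'$ | Letters in $w$ | Rule |
|---|---|---|---|
| cap | none | $\mathsf{LR}$ | The cap is a new arch. |
| Y | $\bullet$ | $\mathsf{LR}$ | The fork is a new arch, on which the old rung has its foot. |
| Y | $\mathsf L$ | $\mathsf L\bullet$ | The arch takes the left branch. The right branch is a rung. |
| H | $\mathsf{LL}$ | $\mathsf{LL}$ | Both arches go straight down. The crossbar is a rung. |
| H | $\bullet\mathsf L$ | $\mathsf L\bullet$ | The arch follows the crossbar to the left leg, and the old rung has its foot on it. The lower right edge is a rung. |
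| H | $\mathsf{RL}$ | $\bullet\bullet$ | The crossbar joins the two arches into one. Both lower edges are rungs. |

This covers everything except an H attached to $\mathsf{LR}$, $\mathsf L\bullet$, $\bullet\mathsf R$ or $\bullet\bullet$. There, both legs belong to the same arch, as its ends or as ends of its rungs. The arch has no further head between them, since that rung would have nowhere to end.

The path between the two legs in $w'$ thus contains at most two heads and, by Lemma 2(i), at most one foot. The H would close it into a cycle of length at most $5$. So these cases do not occur. ∎

**Lemma 4.** *A reduced ladder is determined by its word and by the way its strands pair up their ends.*

*Proof.* Induct on the number of arches. A ladder with no arches is empty. Otherwise the word has a factor $\mathsf L\bullet^k\mathsf R$ with $k\ge0$, which marks an innermost arch $A$.

The $k$ heads on $A$ divide it into $k+1$ stretches, one above each gap between the legs of this factor. By Lemma 2(i), each stretch has at most one foot. Consider the two strand ends bordering one of these gaps.

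* If the stretch has no foot, they are joined by a strand running along it.
* If the stretch has a foot, they lead to the two sides of one rung. By Lemma 2(iii), they are not joined.

So the pairing tells us which stretches have a foot.

Erase $A$ and the $k$ rungs below it, and prolong to the axis the rungs that had feet on $A$. This gives a reduced ladder with one arch fewer. Its word is obtained by replacing the factor with one $\bullet$ for each foot. Its pairing is obtained by deleting the strands along the stretches without a foot.

Both are known, so the smaller ladder is determined by induction. We also know the order of the heads and feet along $A$, so we can put $A$ back. ∎

**Proof of C for $d=7$.** Make each member of $B_n$ into a ladder by Lemma 3. Let $h_i$ be the number of arches, and $a_i$ the number of strands, with one end on each side of the gap after leg $i$. Both numbers are $0$ for $i=0$ and $i=n$. We check that $(h_i,a_i)$ is a walk as in (W).

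*The steps are allowed.* A letter $\mathsf L$ gives a step $(1,\pm1)$, and $\mathsf R$ gives $(-1,\pm1)$. A letter $\bullet$ gives $(0,\pm2)$ or $(0,0)$.

In the last case, the leg carries one left end and one right end of a strand. In a noncrossing pairing, a left end immediately followed by a right end would be paired with it. Lemma 2(iii) excludes this. So the right end comes first, and $a_{i-1}>0$.

*The walk stays in the region.* The area inside an arch and outside the arches it encloses is cut into faces by rungs that all start on that arch. Each of these faces therefore borders that arch. So from the gap after leg $i$ we can reach the unbounded face by crossing $h_i$ arch edges and no rung. Every strand counted by $a_i$ must meet this path. Hence $0\le a_i\le h_i$.

*The walk determines the web.* The steps of $h$ give the word. The steps of $a$ tell us which strand ends are left ends and which are right ends; for a step $(0,0)$ we found their order above. A noncrossing pairing is determined by this information. By Lemma 4, so is the web.

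Thus $B_n$ injects into the set of walks in (W), and $|B_n|\le\dim I_n$. ∎

This completes the proof of the theorem.

**Remark.** Reduced webs are often defined by forbidding only circles and internal *faces* with at most five sides. This gives the same set. For such a web, (3) applied to an innermost legless component shows that there is no legless component. Applied to the contents of a disc just around a cycle of length $\ell$, it gives $\ell+k\le3k-6$ with $k\le\ell$. Hence $\ell\ge6$.
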